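\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{df}{Definition}[section]
\newtheorem{theorem}[df]{Theorem}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{corollary}[df]{Corollary}
\newtheorem{fact}[df]{Fact}

\begin{document}

\title{Computing the Distinguishing Numbers of \\ Planar Graphs: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex labeling of a graph $G$ is {\it distinguishing} if no non-trivial automorphism preserves it. Arvind, Cheng and Devanur showed that, for planar $G$, one can compute in polynomial time both the number of inequivalent distinguishing labelings with $k$ labels and the least $k$ for which such a labeling exists. We give a short proof of their theorem, with the same running times. It applies a single counting rule to a single kind of subproblem, a planar graph with at most two roots.
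\end{abstract}

\section{Introduction}

Label the vertices of a graph $G$ with elements of $[k]=\{1,\dots,k\}$. Following Albertson and Collins~\cite{AC}, call the labeling {\it distinguishing} if every non-trivial automorphism of $G$ sends some vertex to a vertex with a different label. The least $k$ that admits such a labeling is the {\it distinguishing number} $D(G)$. Two labelings are {\it equivalent} if an automorphism carries one to the other, and $D(G,k)$ denotes the number of equivalence classes of distinguishing labelings. This count determines $D(G)$, and it lends itself to recursion: $m$ disjoint copies of a connected graph $G$ can be distinguished in $\binom{D(G,k)}{m}$ inequivalent ways.

Arvind, Cheng and Devanur~\cite{ACD} proved that, for a planar graph on $n$ vertices, $D(G,k)$ can be computed in $O(n^5\log^2k)$ time and $D(G)$ in $O(n^5\log^3n)$ time. Their proof splices the trees of triconnected components into the block-cut vertex tree, and derives one recursion for cut vertices, two for separating pairs and one for triconnected components. The last of these rests on inclusion-exclusion formulas for four families of groups, together with a procedure that recognizes the family. An isomorphism algorithm for planar graphs serves as a subroutine. We know of no other proof.

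We obtain the same bounds from three observations. First, repeatedly deleting the smallest pieces cut off by at most two vertices leaves a canonical {\it core}, which has few symmetries. Second, if we count the labelings fixed by each {\it subgroup} of these symmetries, then one product formula covers connected components, cut vertices, separating pairs, cycles and triconnected components alike. Third, each of these subgroups has three generators, so we can list them by brute force without identifying the group. No decomposition theorem or isomorphism algorithm is assumed. The only outside results are the classical facts on triconnected planar graphs in Section~\ref{section-basic}.

The ingredients have a history. Recursive counting of distinguishing labelings was introduced for trees by Arvind and Devanur~\cite{AD} and by Cheng~\cite{Cheng}; see~\cite{Cheng2} for later uses. The binomial expressions in Lemma~\ref{product} are those of~\cite{ACD}. The last section of that paper also suggests M\"obius inversion over subgroups, which goes back to Hall~\cite{Hall}, but does not use it in the algorithm. Lemma~\ref{peel} is a rooted version of the atom argument of Watkins~\cite{Watkins} and Mader~\cite{Mader}. Related reductions were used to study the symmetries of planar graphs by Babai~\cite{Babai}, Fiala et al.~\cite{FKKN} and Klav\'{\i}k et al.~\cite{KNZ}. Two-pole networks and their reversals are standard in graph enumeration~\cite{GLLW}, and Lemma~\ref{iso} follows the bottom-up approach to isomorphism of Hopcroft and Tarjan~\cite{HT72}. Our contribution is an arrangement of these ideas in which the case distinctions of the original recursion disappear.

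Section 2 constructs the core, Section 3 gives the counting rule, and Section 4 combines them. Section 5 has some closing remarks. As in~\cite{ACD}, we charge $O(n\log k)$ for adding and $O(n^2\log^2k)$ for multiplying or dividing integers of $O(n\log k)$ bits. Here $\log k$ is taken to be at least $1$.

\section{Basic notions}

Graphs are finite and simple, and components are identified with their vertex sets. For a set $C$ of vertices, $\partial C$ is the set of vertices outside $C$ that have a neighbor in $C$.

A {\it rooted graph} $R=(H,S)$ is a graph $H$ with a set $S$ of at most two {\it roots}. Isomorphisms of rooted graphs must map the set of roots onto the set of roots. Let $Aut_0(R)$ be the subgroup of $Aut(R)$ that fixes each root. A {\it labeling} of $R$ is a map $V(H)\setminus S\to[k]$, and it is {\it rigid} if no non-trivial element of $Aut_0(R)$ preserves it. Let $Y(R)$ be the set of $Aut_0(R)$-orbits of rigid labelings.

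An isomorphism $R\to R'$ induces a bijection $Y(R)\to Y(R')$. {\it This bijection depends only on where the roots are sent}, because two isomorphisms that agree on the roots differ by an element of $Aut_0(R)$. In particular, if $R$ has automorphisms that swap two roots, then they all induce the same involution of $Y(R)$ (possibly the identity), which we call {\it reversal}. We shall compute the two numbers
$$a(R)=|Y(R)|,\qquad b(R)=\mbox{the number of elements of $Y(R)$ fixed by reversal},$$
where $b(R)=0$ if no automorphism swaps two roots. For $R=(G,\emptyset)$ we have $a(R)=D(G,k)$.

Subproblems arise as follows. If $C\subseteq V(H)$ and $|\partial C|\le2$, then $R_C$ is the graph $H[C\cup\partial C]$ rooted at $\partial C$, with the roots made adjacent if there are two.

\subsection{Networks, torsos, cores}

A rooted graph $(H,S)$ is a {\it network} if $H$ is planar, $S$ is a clique, $S\ne V(H)$, and $H-S'$ is connected for every $S'\subseteq S$. Thus a connected planar graph with no roots is a network.

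A set $X$ of vertices of a network is {\it good} if $S\subsetneq X$ and, for every component $C$ of $H-X$, we have $|\partial C|\le2$ and $H-C$ is connected. The {\it torso} $H\langle X\rangle$ is the graph on $X$ in which two vertices are adjacent when $H$ joins them by a path with no inner vertex in $X$. Equivalently, it is $H[X]$ with each of the sets $\partial C$ made a clique.

\begin{lemma}
\label{good}
Let $X$ be a good set of a network $(H,S)$, and let $T=H\langle X\rangle$.

(i) $R_C$ is a network for every component $C$ of $H-X$.

(ii) $(T,S)$ is a network.

(iii) Every good set $X'$ of $(T,S)$ is good in $(H,S)$, and $T\langle X'\rangle=H\langle X'\rangle$.
\end{lemma}

\noindent Proof: (i) If $R_C$ has two roots, they are joined by a path in the connected graph $H-C$. So the graph of $R_C$ is a minor of $H$, and is planar. Deleting roots leaves it connected, because $C$ is connected and every root has a neighbor in $C$.

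(ii) Contracting each component of $H-X$ into one of its neighbors shows that $T$ is planar. For $S'\subseteq S$, a path of $H-S'$ between vertices of $X$ shortens to a path of $T-S'$.

(iii) The equality of torsos follows from their description by paths. The boundary of each component of $H-X$ is a clique of $T$. Hence a component $C$ of $H-X'$ either is a component of $H-X$, in which case there is nothing to prove, or consists of a component $C'$ of $T-X'$ and the components of $H-X$ adjacent to $C'$. In the second case $\partial C$ is the boundary of $C'$ in $T$. Moreover, every edge of the connected graph $T-C'$ comes from a path in $H-C$, and every component of $H-X$ outside $C$ has a neighbor in $X\setminus C'$. So $H-C$ is connected. \qed
\medskip

Call a graph {\it basic} if it is complete, a cycle, or triconnected. A rule that assigns a set of vertices to each network is {\it canonical} if every isomorphism of networks maps the assigned set onto the assigned set.

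\begin{lemma}
\label{peel}
If $(H,S)$ is a network and $H$ is not basic, then a canonical good set $X\ne V(H)$ can be found in $O(|V(H)|^3)$ time.
\end{lemma}

\noindent Proof: The smallest separating sets of $H$ have size $\kappa\in\{1,2\}$. A {\it fragment} is a component of $H-W$ for such a set $W$. Equivalently, it is a connected set $A$ with $|\partial A|\le\kappa$ and $A\cup\partial A\ne V(H)$. Since $W$ is smallest, every component $A$ of $H-W$ has $\partial A=W$, and therefore $H-A$ is connected. Since $(H,S)$ is a network, $W\not\subseteq S$. The clique $S$ meets at most one component of $H-W$, so some fragment contains no root.

We define a non-empty set $U$ of non-roots such that every component of $H[U]$ is a fragment. Then $X=V(H)\setminus U$ contains the boundary of a fragment, hence a non-root, and so $X$ is good.
\smallskip

\noindent {\it When $\kappa=2$ and some non-root has degree two.} Let $U$ consist of all non-roots of degree two. As $H$ is not a cycle, each component $A$ of $H[U]$ is a path with $|\partial A|\le2$. If $A\cup\partial A$ were all of $V(H)$, then $H$ would be a path or a cycle, and both are excluded. So $A$ is a fragment.
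\smallskip

\noindent {\it Otherwise.} An {\it atom} is a fragment of least size among those with no root. Let $U$ be the union of the atoms. It suffices to show that $A\cup B$ is disconnected for any two distinct atoms $A$ and $B$. Suppose it is connected. Neither atom contains the other, so there are vertices $x\in B\cap\partial A$ and $y\in A\cap\partial B$.

Let $A'\ne A$ be another component of $H-\partial A$. If $A'$ avoided $\partial B$, the connected set $A'\cup\{x\}$ would lie in $B$, and $A'$ would be a fragment with no root that is smaller than $B$. So $\partial B$ has a second vertex, which lies in $A'$. Thus $\kappa=2$ and $A\cap\partial B=\{y\}$. By symmetry, $\partial A=\{x,x'\}$, where $x$ and $x'$ lie in different components of $H-\partial B$.

No non-root has degree two, so $A\ne\{y\}$. Let $F$ be a component of $H[A\setminus\{y\}]$; then $\partial F\subseteq\{x,x',y\}$. Since $F$ is connected and avoids $\partial B$, it is not adjacent to both $x$ and $x'$. Hence $|\partial F|\le2$, and $F\cup\partial F$ misses $A'$. So $F$ is a fragment with no root that is smaller than $A$, a contradiction.
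\smallskip

The definition of $U$ involves no choices, so it is canonical. To compute it, find the components of $H-W$, in linear time, for every set $W$ of at most two vertices. \qed

\begin{corollary}
\label{core}
Every network $(H,S)$ has a canonical good set, its {\em core}, whose torso is basic and planar. The core can be found in $O(|V(H)|^4)$ time.
\end{corollary}

\noindent Proof: While $H$ is not basic, replace it by the torso of the set given by Lemma~\ref{peel}. The core is the final vertex set. It has the stated properties by Lemma~\ref{good}(ii) and (iii). \qed

\section{Counting the distinguishing $k$-labelings via subgroups}

Let $R=(H,S)$ be any rooted graph. Let $X\supseteq S$ be a set of vertices that is invariant under $Aut(R)$, and suppose $|\partial C|\le2$ for every component $C$ of $H-X$. We express $a(R)$ and $b(R)$ through the numbers $a(R_C)$ and $b(R_C)$.

Let $K$ be the group of automorphisms that fix every vertex of $X$. Then $Q=Aut(R)/K$ is the group of permutations that $Aut(R)$ induces on $X$, and $Q_0=Aut_0(R)/K$ is its subgroup fixing each root. Let $Z$ be the set of $K$-orbits of labelings that no non-trivial element of $K$ preserves. Since $K$ is normal, $Q$ acts on $Z$. For a subgroup $J$ of $Q$, let $N_\ge(J)$ and $N_=(J)$ count the points of $Z$ whose stabilizer contains $J$ and equals $J$, respectively. Then
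\begin{equation}
\label{inversion}
N_=(J)=N_\ge(J)-\sum_{J\lneq J'\le Q}N_=(J'),
\end{equation}
which determines $N_=$ from $N_\ge$, starting with the largest subgroup. We write $1$ for the trivial group.

\begin{lemma}
\label{orbits}
We have
$$a(R)=\frac{1}{|Q_0|}\sum_{J\le Q:\ J\cap Q_0=1}N_=(J)
\qquad\mbox{and}\qquad
b(R)=a(R)-\frac{N_=(1)}{|Q_0|}.$$
\end{lemma}

\noindent Proof: A labeling is rigid if and only if its $K$-orbit is a point $z\in Z$ with trivial stabilizer in $Q_0$. So the elements of $Y(R)$ correspond to the $Q_0$-orbits of such points, and each of these orbits has size $|Q_0|$. The orbit of $z$ is counted by $b(R)$ exactly when some element of $Q\setminus Q_0$ fixes $z$, that is, when the stabilizer of $z$ in $Q$ is non-trivial. \qed
\medskip

It remains to find $N_\ge(J)$. Call components $C$ and $C'$ of $H-X$ {\it twins} if $\partial C=\partial C'$ and some isomorphism $R_C\to R_{C'}$ fixes each root. All such isomorphisms induce the same bijection $Y(R_C)\to Y(R_{C'})$, and we use it to identify the two sets. Thus a class $\tau$ of twins has a size $m_\tau$, a common boundary, a common set $Y_\tau$, and common values $a_\tau$ and $b_\tau$. The group $Q$ permutes the classes. Say that $J$ {\it flips} $\tau$ if some element of $J$ maps $\tau$ to itself and swaps its two boundary vertices.

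\begin{lemma}
\label{product}
Suppose $J\le Q$ has $c$ orbits on $X\setminus S$. Then $N_\ge(J)=k^c\prod_\tau w(\tau)$, where $\tau$ runs over one class from each $J$-orbit of twin classes, and
$$
w(\tau)=
\begin{cases}
\displaystyle\sum_{0\le j\le m_\tau/2}\binom{(a_\tau-b_\tau)/2}{j}\binom{b_\tau}{m_\tau-2j} & \mbox{if $J$ flips $\tau$,}\\[4ex]
\displaystyle\binom{a_\tau}{m_\tau} & \mbox{otherwise.}
\end{cases}
$$
\end{lemma}

\noindent Proof: The elements of $K$ are exactly the permutations that fix $X$ pointwise and map each component of $H-X$ onto a twin by an isomorphism fixing the roots. So a labeling has trivial stabilizer in $K$ if and only if it is rigid on every $R_C$ and gives distinct elements of $Y_\tau$ to distinct members of each class $\tau$. Two such labelings lie in the same $K$-orbit if and only if they agree on $X\setminus S$ and use the same subset of each $Y_\tau$. Writing $\binom{Y}{m}$ for the set of $m$-element subsets of $Y$, we get
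$$Z=\prod_{v\in X\setminus S}[k]\ \times\ \prod_\tau\binom{Y_\tau}{m_\tau}.$$

The group $J$ permutes these factors as it permutes the vertices and the classes. To specify a point fixed by $J$, take one factor from each $J$-orbit and choose in it any element fixed by the stabilizer of that factor; the other coordinates are then determined. A vertex gives $k$ choices. An element of $J$ that maps $\tau$ to itself acts on $Y_\tau$ trivially if it fixes the boundary vertices, and by reversal if it swaps them. So if $J$ does not flip $\tau$, every subset of size $m_\tau$ may be chosen. If it does, the subset must consist of some number $j$ of the $(a_\tau-b_\tau)/2$ pairs exchanged by reversal, and $m_\tau-2j$ of its $b_\tau$ fixed points. \qed
\medskip

\noindent {\it Example 1.} Join $x$ and $y$ by $m\ge3$ internally disjoint paths of length three, and take $S=\emptyset$ and $X=\{x,y\}$. There is one class, with $a_\tau=k^2$ and $b_\tau=k$, and $Q=Q_0$ has order two. Hence
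$$D(G,k)=\frac{N_\ge(1)-N_\ge(Q)}{2}=\frac12\left[k^2\binom{k^2}{m}-k\sum_{j}\binom{k(k-1)/2}{j}\binom{k}{m-2j}\right].$$
For $m=3$ and $k=2$ this is $(16-4)/2=6$.
\medskip

\noindent {\it Example 2.} Join adjacent vertices $x$ and $y$ by paths $xu_1u_2y$ and $xv_1v_2y$, and attach a leaf to each of $u_1$ and $v_2$. With $X=\{x,y\}$ there are two classes, each with $a_\tau=k^3$. Swapping $x$ and $y$ exchanges the classes and flips neither, so $D(G,k)=(k^8-k^4)/2$. The separating pair formula in the arXiv version of~\cite{ACD} presumes that such a swap maps every class to itself. Lemma~\ref{product} covers both possibilities.

\subsection{When the torso is a basic planar graph}
\label{section-basic}

The rule above is efficient when $Q$ has few subgroups. To see that this holds for a core, we use two classical facts.

\begin{fact}
\label{whitney} \cite{Whitney, HT74}
In a plane embedding of a triconnected planar graph, the cyclic orders of the edges around the vertices are unique, up to reversing all of them. An embedding can be found in linear time.
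\end{fact}

\begin{fact}
\label{mani} \cite{Mani, Artin}
The automorphism group of a triconnected planar graph is isomorphic to a finite subgroup of the orthogonal group $O(3)$. A finite subgroup of $SO(3)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and in particular is generated by two elements.
\end{fact}

\begin{lemma}
\label{few}
Let $T$ and $T'$ be basic planar graphs on $t$ vertices.

(i) There are $O(t)$ isomorphisms $T\to T'$, and they can be listed in $O(t^2)$ time.

(ii) Every $Q\le Aut(T)$ has at most $2|Q|^2$ subgroups, each generated by at most three elements.
\end{lemma}

\noindent Proof: (i) This is clear for cycles and for complete planar graphs, which have at most four vertices. In the triconnected case we argue as Weinberg~\cite{Weinberg} did. By Fact~\ref{whitney}, an isomorphism preserves all the cyclic orders or reverses them all. Given this choice and the image of one directed edge, a search of $T$ determines the map, and checks it, in $O(t)$ time. There are at most $4|E(T')|=O(t)$ candidates.

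(ii) We may regard $Q$ as a subgroup of $O(3)=SO(3)\times\{\pm I\}$. This is Fact~\ref{mani} when $T$ is triconnected, and is clear when $T$ is a cycle, $K_1$ or $K_2$. Given $J\le Q$, choose $u,v\in J$ whose projections generate the projection of $J$ to $SO(3)$. Then $J=\langle u,v\rangle$ or $J=\langle u,v,-I\rangle$. \qed

\section{Computing $D(G,k)$ via recursion}

We shall apply Section 3 to networks, with $X$ the core. The networks $R_C$, for the components $C$ of $H-X$, are the {\it children} of $R$. The group $Q$ and the twin classes can be found by the same recursion, as we now show.

A network is {\it oriented} by ordering its roots. Its {\it type} is then its class under the isomorphisms that respect this order. Let $M(R)$ be the multiset that contains, for every child $R_C$ and every ordering $s$ of $\partial C$, the pair $(s,\theta)$, where $\theta$ is the type of $R_C$ oriented by $s$. A map $\sigma$ defined on the core sends $(s,\theta)$ to $(\sigma(s),\theta)$. Two components are twins exactly when they contribute the same pairs, and $Q$ acts on the twin classes as it acts on these pairs.

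\begin{lemma}
\label{iso}
Let $R=(H,S)$ and $R'=(H',S')$ be networks with cores $X$ and $X'$. The restrictions to $X$ of the isomorphisms $R\to R'$ are exactly the isomorphisms $\sigma:H\langle X\rangle\to H'\langle X'\rangle$ that map $S$ onto $S'$, the graph $H[X]$ onto $H'[X']$, and $M(R)$ onto $M(R')$.
\end{lemma}

\noindent Proof: The conditions are necessary because cores are canonical. Conversely, let $\sigma$ satisfy them, and fix one ordering of each boundary set $W\subseteq X$. The last condition matches the children of $R$ rooted at $W$ with the children of $R'$ rooted at $\sigma(W)$, by isomorphisms that agree with $\sigma$ on $W$. Together with $\sigma$, these maps form an isomorphism $R\to R'$. \qed
\medskip

\noindent {\it CountDist$(G,k)$.} The input is a planar graph $G$, not necessarily connected.
\begin{enumerate}
\item Start a list with the components of $G$, viewed as networks with no roots. For each network on the list, find its core and append its children. Sort the list by the number of non-roots, so that children precede their parents.
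\item For each $R$ in this order, use Lemmas~\ref{few}(i) and~\ref{iso} to compare $R$ with itself and with every earlier network. This gives the group $Q$, and lets us assign type numbers to the orientations of $R$. List the subgroups of $Q$ by generating one from each triple of elements.
\item For each $R$ in the same order, compute $N_\ge$ by Lemma~\ref{product}, then $N_=$ by (\ref{inversion}), and then $a(R)$ and $b(R)$ by Lemma~\ref{orbits}.
\item Return $\prod_\tau\binom{a_\tau}{m_\tau}$, where $\tau$ runs over the isomorphism classes of components of $G$.
\end{enumerate}

\begin{theorem}
\label{main}
For a planar graph $G$ on $n$ vertices and a positive integer $k$, CountDist$(G,k)$ returns $D(G,k)$ in $O(n^5\log^2k)$ time.
\end{theorem}

\noindent Proof: By Lemma~\ref{good}(i), everything on the list is a network. The non-roots of a network are partitioned into the non-empty set $X\setminus S$ and the sets of non-roots of its children. So the sets $X\setminus S$ partition $V(G)$. Hence there are at most $n$ networks, and their cores have total size at most $3n$.

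A core is invariant under $Aut(R)$, so Section 3 applies to it. The group $Q$ is a subgroup of $Aut(H\langle X\rangle)$. By Corollary~\ref{core} and Lemma~\ref{few}, $|Q|=O(|X|)$ and Step 2 finds all subgroups of $Q$. By induction along the list, Steps 2 and 3 are correct. Step 4 is the case $R=(G,\emptyset)$, $X=\emptyset$ of Lemmas~\ref{orbits} and~\ref{product}, so it returns $D(G,k)$.

The work that does not involve $k$ takes $O(n^4)$ time for each network, and so $O(n^5)$ in all. For the core, this is Corollary~\ref{core}. Each of the at most $n$ comparisons checks $O(n)$ maps, in $O(n^2)$ time each. We tabulate the multiplication of $Q$ and its action on the twin classes, also within $O(n^4)$ time. Each of the $O(n^3)$ triples then yields its subgroup, as a bit vector, in $O(n)$ time, and radix sort removes the repetitions. For each of the $O(n^2)$ remaining subgroups, the orbits and flips are found in $O(n^2)$ time. An inclusion between two subgroups is tested by looking up three generators.

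Now consider the arithmetic. A class $\tau$ with member $C$ has $a_\tau\le k^{|C|}$ and $m_\tau|C|\le n$, and $N_\ge(J)\le k^n$. So all the integers involved have $O(n\log k)$ bits. The binomial coefficients for $\tau$, and the two possible values of $w(\tau)$, take $O(m_\tau)$ operations; this is $O(n)$ over the whole list. By Lemma~\ref{few}(ii), the groups $Q$ have $O(\sum|X|^2)=O(n^2)$ subgroups altogether. Each $N_\ge(J)$ is a product of at most $n$ factors, which gives $O(n^3)$ multiplications. Equation (\ref{inversion}) and Lemma~\ref{orbits} need $O(n^4)$ additions and subtractions, and $O(n)$ divisions. The total cost is
$$O(n^5+n^3\cdot n^2\log^2k+n^4\cdot n\log k)=O(n^5\log^2k). \qquad\qed$$

\begin{corollary}
The distinguishing number of a planar graph on $n$ vertices can be computed in $O(n^5\log^3n)$ time.
\end{corollary}

\noindent Proof: We have $D(G,k)>0$ exactly when $k\ge D(G)$, and $D(G)\le n$. Binary search therefore finds $D(G)$ with $O(\log n)$ applications of Theorem~\ref{main}, each with $k\le n$. \qed

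\section{Final Comments}

We have used brute force wherever it stays within the bounds of~\cite{ACD}, and have made no attempt to lower the exponents.

Planarity was used in only three ways: planar graphs are closed under minors, they have linearly many edges, and their basic members satisfy Lemma~\ref{few}. The proof therefore extends, for instance, to graphs with no $K_{3,3}$ minor, since the only non-planar triconnected graph of this kind is $K_5$~\cite{Wagner}. Arvind, Cheng and Devanur also asked about graphs of bounded genus. We do not answer that question here. For these graphs the one missing ingredient is a version of Lemma~\ref{few} with polynomial bounds.

\end{document}
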